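\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=27mm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
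\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\cX}{\mathcal X}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\be}{\mathbf e}
\newcommand{\tF}{\widetilde F}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title[Edge universality under a Lyapunov condition]
{Edge Universality for Noncentral Sample Covariance Matrices under a Lyapunov Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y=A+\Sg^{1/2}X$ be a real $M\times N$ matrix, where $A$ and $\Sg\ge0$ are deterministic and $X$ has independent entries. A soft edge of the spectrum of $Y^\top Y$ determines a symmetric matrix $\cA$, the normalized solution of the matrix Dyson equation at that edge. We prove that the nearby eigenvalues, with explicit labels, converge to the Airy$_1$ process whenever $\Tr\cA^4=o(|\Tr\cA^3|^{4/3})$. The edge may be left or right, extreme or internal. For entries with bounded fourth moments and $o(s^{-4})$ tails, nothing else is assumed about $M$, $N$, $A$ or $\Sg$. In the proportional regime the tail condition alone suffices at all regular edges, at the edges of gaps of length $\gg N^{-3/4}$, and at the rightmost edge up to the Baik--Ben Arous--P\'ech\'e window. At the rightmost edge the tail condition is also necessary. The proof combines a flow of real resolvents with two Lindeberg replacements and uses no local law.
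\end{abstract}

\maketitle

{\footnotesize\noindent\textit{Keywords:} noncentral sample covariance matrices, matrix Dyson equation, edge universality, Lindeberg method.

\noindent\textit{2020 Mathematics Subject Classification:} Primary 60B20; Secondary 15B52.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Principal component analysis and signal detection rely on the eigenvalues at the boundary of the spectrum of a sample covariance matrix. One therefore wants to know for which models these eigenvalues follow the Tracy--Widom law. We study this question for
\begin{equation}\label{eq:model}
Y:=A+\Sg^{1/2}X,\qquad W:=Y^\top Y,
\end{equation}
where $A\in\R^{M\times N}$ and $\Sg\ge0$ are deterministic and the entries of $X$ are independent and centered with variance $1/N$.

Hu, Hu and Bai \cite[Theorem 2.11]{HHB} recently proved the Tracy--Widom law for the largest eigenvalue of $W$ when $AA^\top$ and $\Sg$ need not commute. They assume that
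\begin{equation}\label{eq:bounded}
C_0^{-1}\le M/N\le C_0,\qquad \|A\|+\|\Sg\|+\|\Sg^{-1}\|\le C_0,
\end{equation}
that the rightmost edge is regular, and that the entries have moments of all orders. They leave the internal edges open, for lack of a band rigidity theorem. We treat left and right edges anywhere in the spectrum, and we replace both \eqref{eq:bounded} and regularity by one scale-invariant condition.

\para{Main difficulty}
The proof in \cite{HHB} starts from a local law. Such a law loses a factor $N^\eps$, and its constants deteriorate as the edge approaches a pole or another edge. It also depends on the dimension, whereas the number of degrees of freedom that shape an edge can be much smaller than $N$. We need estimates on the scale of a single eigenvalue which lose only constants and do not involve $M$ or $N$.

\para{Main contributions}
Let $\cA$ be the solution of the matrix Dyson equation (MDE) at the edge, normalized as in Definition~\ref{def:edge}. Theorem~\ref{thm:main} gives Airy$_1$ statistics under the condition
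\begin{equation}\label{eq:lyap}
\eps:=\frac{\Tr\cA^4}{|\Tr\cA^3|^{4/3}}\longrightarrow0 .
\end{equation}
This is the analogue of Lyapunov's condition in the central limit theorem, with the third power sum in the role of the variance. The labels of the eigenvalues at the edge are given by the inertia of the MDE solution. The aspect ratio is arbitrary, $A$ and $\Sg$ may be unbounded, and $\Sg$ may be singular.

Under \eqref{eq:bounded}, Corollary~\ref{cor:main} covers every regular edge, the edges of gaps of length $\gg N^{-3/4}$, and the rightmost edge when the MDE solution there has norm $o(N^{1/3})$. It assumes only that the entries have $o(s^{-4})$ tails, which is necessary at the rightmost edge. Condition \eqref{eq:lyap} is sharp for the spiked models of Remark~\ref{rem:sharp}. We do not prove a general converse, and we do not extend the local laws of \cite{HHB}.

\para{Related works}
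For $A=0$, the Tracy--Widom law at a regular rightmost edge was proved in \cite{EK,BPZ,LS,KY}, and other regular edges were treated in \cite{HHN,KY,FJ}. Very recently, centered data with dependent coordinates were handled at the rightmost edge in \cite{CL,MYZ}, and at every regular edge by Ma, Fan and Misiakiewicz \cite{MFM}. These works assume $M\asymp N$ and a regular edge. Our theorem does not cover dependent coordinates of that kind, but it goes beyond regular edges even for Gaussian data with $A=0$.

The $o(s^{-4})$ tail condition is due to Lee and Yin \cite{LY} for Wigner matrices. For $A=0$ and a regular rightmost edge it was obtained in \cite{DY1} for diagonal $\Sg$ and in \cite{Yang} for general $\Sg$. The case $\Sg=I$ with general $A$ is studied in \cite{DY2,ZLP}. Band rigidity and universality at all regular edges are known for Hermitian models with a flat self-energy \cite{AEKS}. Spikes at the critical scale are described in \cite{BBP,BV}, and a growing number of spikes in the deformed GUE in \cite{Pe}.

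\para{Strategy of proof}
A congruence turns the problem into a count of the positive eigenvalues of a symmetric matrix. We then proceed in three steps.

First, for Gaussian noise, we follow the resolvent along a random characteristic, in the spirit of \cite{SW}. Our characteristic is real and stays outside the spectrum. The resolvent then solves a closed stochastic equation, and five scalar quantities control it. This yields dimension-free bounds, which allow us to replace the last part of the noise by a GOE matrix.

Second, we compare two deformed GOE matrices by inserting and deleting rows. Interpolation in the population eigenvalues was introduced in \cite{LS,FJ}, where explicit cancellations are needed. Here symmetry alone shows that only the second and third power sums of $\cA$ matter, up to an error governed by the fourth.

Third, we replace the Gaussian entries by general ones, using the Bernoulli interpolation of \cite{KY}. The third moments are compensated by a deterministic shift. In both replacements the required resolvent bounds are built into the test function, an idea that goes back to Tao and Vu \cite{TV}. The only probabilistic input from random matrix theory is the edge limit of the GOE.

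\para{Organization}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:det} relates our notion of an edge to that of \cite{HHB}, and Section~\ref{sec:red} contains the reduction. The three steps occupy Sections~\ref{sec:flow}--\ref{sec:comp}.

\para{Notation and conventions}
All objects depend on an index $n\to\infty$. We put $L:=M+N$, $U:=\diag(I_M,-I_N)$ and $\avg R:=N^{-1}\Tr R$. The indices range over $1\le i\le M<\mu\le L$ and $1\le a,b\le L$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten norms, and $|\cdot|_p$ for the entrywise $\ell^p$ norms, with $|\cdot|=|\cdot|_2$. The numbers of positive and negative eigenvalues are $n_+$ and $n_-$. A GOE matrix has off-diagonal variance $1$ and diagonal variance $2$. The constants $c,C$ do not depend on $n$.

\section{Main results}\label{sec:main}

\subsection{Model and assumptions}
Let $\la_1\ge\dots\ge\la_N$ be the eigenvalues of $W$. We set $\la_j=+\infty$ for $j\le0$ and $\la_j=-\infty$ for $j>N$.

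\begin{assumption}[Random entries]\label{ass:x}
$X=N^{-1/2}(x_{i\mu})$, where the $x_{i\mu}$ are independent and real, have mean $0$ and variance $1$, and satisfy
\begin{equation}\label{eq:tail}
\lim_{s\to\infty}\ \sup_{n,i,\mu}\ s^4\,\Prob(|x_{i\mu}|>s)=0 .
\end{equation}
\end{assumption}

Put $m_4:=\max_{i,\mu}\E[|x_{i\mu}|^3\min(|x_{i\mu}|,L)]$. Then $c\le m_4\le C\log L$.

\subsection{Deterministic approximation and spectral edges}
The MDE of \eqref{eq:model} is
\begin{equation}\label{eq:mde}
-\Pi^{-1}=\begin{pmatrix}I_M+m\Sg&-A\\-A^\top&(z+g)I_N\end{pmatrix},\qquad m:=\avg{\Pi_{22}},\quad g:=\avg{\Sg\Pi_{11}}.
\end{equation}

\begin{definition}[Soft edge]\label{def:edge}
Let $\Pi_*$ be a real symmetric solution of \eqref{eq:mde} at $z=E_*\in\R$. Set $a_*:=\avg{(\Sg\Pi_{*,11})^2}$, $b_*:=\avg{\Pi_{*,22}^2}$ and $c_*:=\avg{\Pi_{*,21}\Sg\Pi_{*,12}}$. Suppose that $a_*b_*>0$ and $c_*+\sqrt{a_*b_*}=1$. Define
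\[
\alpha:=(2N)^{-1/4}(b_*/a_*)^{1/8},\quad \beta:=(2N)^{-1/4}(a_*/b_*)^{1/8},\quad
\cD:=\diag(\alpha\Sg^{1/2},\beta I_N),\quad \cA:=\cD\Pi_*\cD .
\]
We call $(E_*,\Pi_*)$ a right edge if $\Tr\cA^3<0$, and a left edge if $\Tr\cA^3>0$. Its parameters are the ratio $\eps$ in \eqref{eq:lyap} and
\[
\ell:=|\Tr\cA^3|^{1/3},\qquad \sigma_*:=2\beta^2\ell,\qquad r:=n_+(\Pi_*).
\]
\end{definition}

Both diagonal blocks of $\cA^2$ have trace $(c_*+\sqrt{a_*b_*})/2$. Hence
\begin{equation}\label{eq:norm}
\Tr\cA^2=1,\qquad \Tr U\cA^2=0,
\end{equation}
and the Cauchy--Schwarz inequality gives $\ell^2\le\eps$.

If $\Sg>0$, then \eqref{eq:mde} has a distinguished solution $\Pi(z)$ on $\C^+$. The function $m$ is the Stieltjes transform of a compactly supported probability measure $\nu$, which has a continuous density $\rho$ on $(0,\infty)$ \cite[Theorem 2.3]{HHB}. Write $E_+:=\sup\supp\nu$. The next proposition shows that every positive edge of $\nu$ falls under Definition~\ref{def:edge}.

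\begin{proposition}\label{prop:edge}
Let $\Sg>0$, and let $E_*>0$ be an endpoint of a component of $\R\setminus\supp\nu$.
\begin{enumerate}
\item The limit $\Pi_*:=\Pi(E_*+\ii0)$ exists. The pair $(E_*,\Pi_*)$ is a right (left) edge if the gap lies to the right (left) of $E_*$. Inside the support, $\rho(E)=(1+o(1))(\pi N)^{-1}\sigma_*^{-3/2}|E-E_*|^{1/2}$ as $E\to E_*$. If $E_*=E_+$, then $r=0$.
\item Assume \eqref{eq:bounded}, that the gap has length at least $\Delta\in(0,1]$, and that
\begin{equation}\label{eq:nondeg}
E_*\ge c_0,\qquad s_{\min}\big(AA^\top-(E_*+g(E_*))(I_M+m(E_*)\Sg)\big)\ge c_0 .
\end{equation}
Then $\eps\le CN^{-1/3}\Delta^{-4/9}$ and $\ell\le CN^{-1/6}$.
\item Assume \eqref{eq:bounded} and $E_*=E_+$. Then $\eps\le CN^{-1/3}\|\Pi_*\|$ and $\ell^3\le CN^{-1/2}\|\Pi_*\|$.
\end{enumerate}
\end{proposition}

A regular edge in the sense of \cite[Definition 2.4]{HHB} satisfies \eqref{eq:nondeg} with $\Delta\ge c_0$. By (i), the scale $\gamma_+N^{2/3}$ used there equals $\sigma_*^{-1}$.

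\subsection{Edge universality}
Let $\xi_1>\xi_2>\cdots$ be the Airy$_1$ process. It is the joint limit in law of $n^{1/6}(\mu_k-2\sqrt n)$, $k\ge1$, where $\mu_k$ is the $k$th largest eigenvalue of an $n\times n$ GOE matrix. Each $\xi_k$ has a continuous law, $\xi_k\to-\infty$ almost surely, and $\xi_1$ has the Tracy--Widom law of type~1 \cite{TW,RRV}.

\begin{theorem}\label{thm:main}
Let $M,N,A$ and $\Sg\ge0$ be arbitrary sequences, and let Assumption~\ref{ass:x} hold. Let $(E_*,\Pi_*)$ be a sequence of edges with $\eps\to0$ and $\ell m_4^2=O(1)$. Fix $k\ge1$. For right edges,
\[
\Big(\frac{\la_{r+j}-E_*}{\sigma_*}\Big)_{j\le k}\Longrightarrow(\xi_j)_{j\le k},\qquad \frac{\la_r-E_*}{\sigma_*}\xrightarrow{\ \Prob\ }\infty .
\]
For left edges,
\[
\Big(\frac{E_*-\la_{r+1-j}}{\sigma_*}\Big)_{j\le k}\Longrightarrow(\xi_j)_{j\le k},\qquad \frac{E_*-\la_{r+1}}{\sigma_*}\xrightarrow{\ \Prob\ }\infty .
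\]
\end{theorem}

The condition $\ell m_4^2=O(1)$ is automatic if the fourth moments are bounded, or if $\ell\log^2L=O(1)$.

\begin{corollary}\label{cor:main}
Assume \eqref{eq:bounded} and $n=N$. Under Assumption~\ref{ass:x}, the conclusions of Theorem~\ref{thm:main} hold in each of the following cases.
\begin{enumerate}
\item $E_*$ is a left or right edge of $\nu$ that satisfies \eqref{eq:nondeg}, and the adjacent gap has length $\gg N^{-3/4}$. This includes every regular edge.
\item $E_*=E_+$ and $\|\Pi_*\|=o(N^{1/3})$.
\end{enumerate}
Conversely, suppose in case (ii) that the $x_{i\mu}$ are i.i.d.\ with a fixed law. If $(\la_1-E_+)/\sigma_*$ converges in distribution, then \eqref{eq:tail} holds.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:edge} gives $\eps\to0$ and $\ell=o(N^{-1/18})$, so Theorem~\ref{thm:main} applies. For the converse, $E_+$ and $\sigma_*$ are bounded, and $\|Y\|\ge C_0^{-1/2}\max|X_{i\mu}|-C_0$. Hence $\Prob(\max|x_{i\mu}|\le C\sqrt N)\to1$. By independence, $N^2\Prob(|x_{i\mu}|>C\sqrt N)\to0$, which implies \eqref{eq:tail}.
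\end{proof}

\begin{remark}\label{rem:sharp}
Let $A=0$, let $\varsigma_j$ be the eigenvalues of $\Sg$, and put $p_j:=m\varsigma_j/(1+m\varsigma_j)$ with $m=m(E_*)$. The edge condition reads $\sum p_j^2=N$, and
\[
\eps=\frac{N+\sum p_j^4}{|N-\sum p_j^3|^{4/3}} .
\]
In the following examples $E_*=E_+$.

(a) If $\Sg=I$, then $\eps\asymp\min(M,N)^{-1/3}$. Thus a finite fourth moment suffices for every growth rate of $M$ and $N$.

(b) Let $M=N$ and $\Sg=\diag(\varsigma,1,\dots,1)$ with $\varsigma\ge1$. Then $\eps\to0$ exactly when $|p_1|=o(N^{1/3})$. The quantity $\varsigma=(1+|p_2|^{-1})/(1+|p_1|^{-1})$ increases with $|p_1|$, and $|p_1|=tN^{1/3}$ gives $\varsigma=2+(t^2/2-2/t+o(1))N^{-1/3}$. So \eqref{eq:lyap} holds if and only if $N^{1/3}(2-\varsigma)\to+\infty$. For Gaussian entries this is exactly the Tracy--Widom regime \cite{BV}.

(c) Let $M=N$, and let $\Sg$ have $k=o(N)$ eigenvalues equal to a fixed $\varsigma>2$ and the others equal to $1$. Then $\eps\asymp k^{-1/3}$. So the outliers have Airy$_1$ statistics as soon as $k\to\infty$, however slowly, when the entries are i.i.d.\ with finite fourth moment. This is impossible for bounded $k$.

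We do not know whether \eqref{eq:lyap} is always necessary at $E_+$. We do not expect it to be necessary near the hard edge: at the lower edge for $\Sg=I$ and $M\asymp N$ it requires $|N-M|\gg N^{3/4}$.
\end{remark}

\section{Deterministic analysis near a spectral edge}\label{sec:det}

This section proves Proposition~\ref{prop:edge} and is not used for Theorem~\ref{thm:main}. We quote the following facts from \cite[Proposition 3.1, Corollary 3.3 and its proof, Lemma 3.7]{HHB}. Assume \eqref{eq:bounded}. Then $E_+\asymp1$, and $g+\avg\Sg$ is the Stieltjes transform of a compactly supported positive measure. On $\{c_0\le\Re z\le c_0^{-1},\ 0<\Im z\le1\}$, the functions $m$ and $g$ are $1/3$-H\"older continuous, and
\begin{equation}\label{eq:quoted}
\Im m\asymp\Im g,\qquad \avg{\Pi_{12}^*\Sg\Pi_{12}}\le1-c,\qquad \avg{\Pi_{11}^*\Pi_{11}}+\avg{\Pi_{22}^*\Pi_{22}}\le C .
\end{equation}
All constants depend only on $c_0$ and $C_0$. For fixed data with $\Sg>0$ these facts hold with constants depending on the data. (Replacing $A$ and $\Sg$ by many diagonal copies leaves $m$ and $g$ unchanged, so $N$ need not be large.) The expansion below is that of \cite[Section 4]{HHB}, carried out on both sides of a gap.

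\begin{proof}[Proof of Proposition~\ref{prop:edge}]
For fixed data, $\Pi$ is locally bounded by \eqref{eq:quoted} and $\Pi^{-1}$ is continuous up to $(0,\infty)$. Hence $\Pi$ extends continuously, and it is real on the closure of the gap. Where $\rho>0$, the imaginary part of \eqref{eq:mde} shows that $(\Im m,\Im g)$ is a positive fixed vector of
\[
\begin{pmatrix}\avg{\Pi_{12}^*\Sg\Pi_{12}}&\avg{\Pi_{22}^*\Pi_{22}}\\ \avg{\Sg\Pi_{11}^*\Sg\Pi_{11}}&\avg{\Pi_{12}^*\Sg\Pi_{12}}\end{pmatrix}.
\]
So the Perron eigenvalue of this matrix is $1$. Letting $E\to E_*$ gives $c_*+\sqrt{a_*b_*}=1$, and then $a_*\asymp b_*\asymp1$ by \eqref{eq:quoted}.

In the following expansion the constants may also depend on $\|\Pi_*\|$. Put $\cC:=\sqrt N\cA$, $\zeta:=2\sqrt N\beta^2\asymp1$, $t:=(E-E_*)/\zeta$ and $V:=\sqrt N\cD(\Pi(E)-\Pi_*)\cD$. Then \eqref{eq:mde} becomes
\[
(\cC+V)^{-1}=\cC^{-1}-\Theta-\Theta'U,\qquad \Theta:=t+\avg V,\qquad \Theta':=-t-\avg{UV}.
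\]
Here $|\Theta|+|\Theta'|\le C|t|^{1/3}$. Let $\cC_d$ be the block diagonal part of $\cC$, and set $u:=\avg{U\cC^3}$ and $d:=1+\avg{(U\cC)^2}=2\avg{\cC_d^2}=2\sqrt{a_*b_*}$. Expand $V$ in a Neumann series and use \eqref{eq:norm}. The equation for $\Theta'$ gives first $\Theta'=O(|t|^{2/3})$ and then $\Theta'=-u\Theta^2/d+O(|t|)$. The equation for $\Theta$ now reads
\begin{equation}\label{eq:nf}
0=t+\avg{\cC^3}\Theta^2+\big(\avg{\cC^4}-2u^2/d\big)\Theta^3+O(|t|^{4/3}).
\end{equation}
The cubic coefficient is nonnegative, by the Cauchy--Schwarz inequality applied to $u=\avg{\cC^2U\cC_d}$.

In the gap, $m$ and $g$ are real and increasing, so $\Theta$ has the sign of $t$. For small $|t|$ in the gap, \eqref{eq:nf} therefore yields
\begin{equation}\label{eq:mu}
-\operatorname{sgn}(t)\avg{\cC^3}\ge|t|/(2\Theta^2)\ge c|t|^{1/3}.
\end{equation}
This gives the sign of $\Tr\cA^3$. On the other side of $E_*$, \eqref{eq:nf} gives $\Theta^2=-(1+o(1))t/\avg{\cC^3}$, and $\Theta'=O(|t|)$. Since $\Theta+\Theta'=\zeta(m(E)-m(E_*))$, the formula for $\rho$ follows. On $[E_+,\infty)$ the matrix $\Pi$ is real, invertible and continuous, and it is negative definite for large $E$. So $\Pi(E_+)<0$, and (i) is proved.

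For (ii), let $R$ be the inverse of the matrix in \eqref{eq:nondeg}. By \eqref{eq:mde}, $\Pi_{*,11}=(E_*+g)R$, and hence $E_*=(E_*+g)(1-\avg{\Sg R})$. Thus $|E_*+g|\asymp1$. The remaining block equations then give $\|\Pi_*\|\le C$, as in \cite[Lemma 4.2]{HHB}. Consequently $\Tr\cA^4\le C/N$ and $\ell^3\le CN^{-1/2}$. Taking $|t|=c\Delta$ in \eqref{eq:mu} gives $\ell^3\ge cN^{-1/2}\Delta^{1/3}$, and (ii) follows.

For (iii), $\cA<0$ and \eqref{eq:norm} imply $\Tr\cA^4\le\|\cA\|\ell^3$ and $L^{-1/2}\le\ell^3\le\|\cA\|\le CN^{-1/2}\|\Pi_*\|$.
\end{proof}

\section{Reduction to a critical matrix model}\label{sec:red}

\subsection{Critical pairs}
For $\theta\in[0,1]$ put
\[
\cS_\theta[R]:=(\Tr R)I-\theta(\Tr UR)U,\qquad \tS_\theta[R]:=R^\top-\theta UR^\top U,\qquad
\cX(x):=\sqrt2\begin{pmatrix}0&x\\x^\top&0\end{pmatrix}.
\]
Let $P$ be a real symmetric invertible $L\times L$ matrix, and let $T\ge1$. With $Q:=TP$, define
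\[
\fd=\fd(P,T):=|\Tr Q^2-T|+|\Tr Q^3+1|+\Tr Q^4+(\Tr UQ^2)^2 .
\]
We call a sequence $(P,T)$ \emph{critical} if $\fd\to0$. In that case H\"older's inequality gives $1/T\le C\fd$ and $L\to\infty$. The associated random matrix is
\[
H(x):=P^{-1}+T\cS_1[P]+\sqrt T\,\cX(x).
\]

\begin{theorem}\label{thm:crit}
Let $(P,T)$ be critical, let Assumption~\ref{ass:x} hold, and let $m_4^4=O(T)$. Then, jointly for finitely many $\omega\in\R$,
\[
n_+\big(H(x)+\omega U-\omega\big)-n_+(P)\Longrightarrow\#\{k:\xi_k>\omega\}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal K(E):=\big(\begin{smallmatrix}-I&Y\\Y^\top&-E\end{smallmatrix}\big)$. By the Schur complement formula, $n_+(\mathcal K(E))=\#\{j:\la_j>E\}$. Since $2\alpha^2\beta^2=1/N$, the MDE gives
\[
\mathcal K(E_*)=\Pi_*^{-1}+\cD\big(\cS_1[\cA]+\cX(x)\big)\cD .
\]
Consider a right edge with $\Sg>0$, and take $P=\ell\cA$ and $T=\ell^{-2}$. Then $\fd=\eps$ by \eqref{eq:norm}, $n_+(P)=r$, and
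\begin{equation}\label{eq:congr}
\mathcal K(E_*+\sigma_*\omega)=\ell\,\cD\big(H(x)+\omega U-\omega\big)\cD .
\end{equation}
By Sylvester's law of inertia and Theorem~\ref{thm:crit}, $\#\{j:\la_j>E_*+\sigma_*\omega\}-r$ converges to $\#\{k:\xi_k>\omega\}$, jointly in $\omega$. This is the assertion.

If $\Sg$ is singular, replace $\Sg^{1/2}$ by $\Sg^{1/2}+\kappa I$ in $\cD$ and $\cA$, keeping $\Pi_*,\alpha,\beta,\ell$ fixed. For fixed $n$ and $\kappa\downarrow0$, we have $\fd\to\eps$, and the right side of \eqref{eq:congr} tends to the left side. Choose $\kappa=\kappa_n$ small enough. Then, with probability tending to one, $n_+(H+\omega U-\omega)$ lies between the numbers of $\la_j$ that are $>E_*+\sigma_*\omega$ and $\ge E_*+\sigma_*\omega$. This suffices because the $\xi_k$ have continuous laws.

For a left edge, apply the same argument to $-P$ and $-x$. This replaces $H$ by $-H$, and the quantity in Theorem~\ref{thm:crit} becomes $r-\#\{j:\la_j\ge E_*-\sigma_*\omega\}$.
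\end{proof}

\subsection{A smoothed counting function}
Let $H$ be real symmetric with eigenvalues $\mu_k$. For $z=\omega+\ii y\in\C^+$, put $G(z):=(H-z)^{-1}$ and
\begin{align*}
h(z)=h_P(H,z)&:=\frac1\pi\Im\Tr\Log(H-z)+n_-(P)+\frac y\pi\Tr P\\
&\phantom{:}=\sum_k\Big(\frac12+\frac1\pi\arctan\frac{\mu_k-\omega}y\Big)-n_+(P)+\frac y\pi\Tr P .
\end{align*}
The gradient of $h$ with respect to $H$ is $\pi^{-1}\Im G=\pi^{-1}yGG^*$. Set $\mathcal Z:=\{\ii,2\ii,-1+\ii,1+\ii\}$ and $\mathcal Q(H):=\|G(\ii)\|_2+|\Tr(G(\ii)-P)|$.

\begin{lemma}\label{lem:h}
\begin{enumerate}
\item Let $G_1$ and $G=(G_1^{-1}-Z)^{-1}$ be complex symmetric, with $\|Z\|+\|G\|\le C$. Then $G=G_1+G_1\Xi G_1$ with $\|\Xi\|\le C'$. Moreover,
\[
|G\be_a|\le C'|G_1\be_a|,\qquad \|G-G_1\|_1\le C'\|G_1\|_2^2,\qquad |(G-G_1)_{ab}|\le C'|G_1\be_a||G_1\be_b| .
\]
\item A bound on $\max_{z\in\mathcal Z}|h(z)|$ implies a bound on $\mathcal Q(H)$. A bound on $\mathcal Q(H)$ implies locally uniform bounds on $\Tr(G(z)-P)$ and on all derivatives of $h$ in $z$. These bounds do not depend on $L$ or $P$.
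\item Let $J_y:=2h(\omega+\ii y)-h(\omega+2\ii y)$ and $R_y:=h(\omega-y+\ii y)-h(\omega+y+\ii y)$. Then
\[
|n_+(H-\omega)-n_+(P)-J_y|\le CR_y,\qquad R_y\asymp\sum_k\frac{y^2}{y^2+(\mu_k-\omega)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $G=(I+GZ)G_1$ and take $\Xi=Z+ZGZ$. For (iii), put $u=(\mu_k-\omega)/y$. The function $\frac12+\frac1\pi(2\arctan u-\arctan\frac u2)$ differs from $\mathbf 1(u>0)$ by $O((1+|u|)^{-3})$, and $\arctan(u+1)-\arctan(u-1)\asymp(1+u^2)^{-1}$.

For (ii), we have $\partial_\omega h=-\pi^{-1}\Im\Tr G$ and $\partial_yh=-\pi^{-1}\Re\Tr(G-P)$. By (iii), $\|G(\ii)\|_2^2\asymp h(-1+\ii)-h(1+\ii)$. By (i), $\Tr G(z)=\Tr G(\ii)+O(\|G(\ii)\|_2^2)$ locally uniformly. Hence $h(2\ii)-h(\ii)=-\pi^{-1}\Re\Tr(G(\ii)-P)+O(\|G(\ii)\|_2^2)$, and both claims follow.
\end{proof}

Fix a finite list of points $(v_j,z_j)\in\R\times\C^+$ that contains $\{0\}\times\mathcal Z$, and a smooth compactly supported function $f$. Our test functions are
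\begin{equation}\label{eq:F}
F(H):=f\big((h_j)_j\big),\qquad h_j:=h_P(H+v_jU,z_j).
\end{equation}
By Lemma~\ref{lem:h}, $\mathcal Q(H)\le C$ on the support of $F$. In particular, $F$ is $C$-Lipschitz for the operator norm.

The reference model is indexed by even integers $K\to\infty$. It has $M=N=K^3/2$, $P=-K^{-2}I$ and $T=K$, so that $\fd=1/K$. We set $H_K^{\rm GOE}:=\sqrt K\,\mathcal W-2K^2$, where $\mathcal W$ is a GOE matrix of size $K^3$. The top eigenvalues of $H_K^{\rm GOE}$ converge to $(\xi_k)$.

\begin{proposition}\label{prop:gauss}
The sequence $\mathcal Q(H_K^{\rm GOE})$ is tight, and $h_P(H_K^{\rm GOE},\cdot)$ converges in finite-dimensional distributions to a random function $h_\infty$. If $(P,T)$ is critical and $x$ is standard Gaussian, then $\E F(H(x))\to\E f((h_\infty(z_j))_j)$.
\end{proposition}

\begin{proposition}\label{prop:comp}
Under the assumptions of Theorem~\ref{thm:crit}, $\liminf\E F(H(x))\ge\E f((h_\infty(z_j))_j)$ for every $f\ge0$.
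\end{proposition}

These two propositions are proved in Sections~\ref{sec:gauss} and~\ref{sec:comp}.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By Proposition~\ref{prop:comp} and the portmanteau theorem, $(h_j)_j\Rightarrow(h_\infty(z_j))_j$. Fix $y>0$, and form $(J_y,R_y)$ from $H(x)+\omega U$ for each of the given $\omega$. These pairs have the same joint limit law as those formed from $H_K^{\rm GOE}$. If $H_K^{\rm GOE}$ has no eigenvalue within distance $\kappa$ of $\omega$, then its $R_y$ is at most $C_{\omega,\kappa}y^2\|G(\ii)\|_2^2$. Hence $R_y$ tends to zero in probability when first $K\to\infty$ and then $y\downarrow0$. Lemma~\ref{lem:h}(iii), applied to both matrices, shows that their counting functions have the same limit.
\end{proof}

\section{A flow of real resolvents}\label{sec:flow}

A \emph{profile} is a step function $\theta:[0,T]\to[0,1]$. Let $B^0$ and $B^1$ be independent matrix Brownian motions, distributed at time $1$ as a GOE matrix and as $\cX(x)$ with Gaussian $x$. Put $\dd B=\sqrt{1-\theta}\,\dd B^0+\sqrt\theta\,\dd B^1$. Then
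\begin{equation}\label{eq:ito}
\dd B\,R\,\dd B=(\cS_\theta[R]+\tS_\theta[R])\dd t,\qquad
\Tr(R\,\dd B)\Tr(R'\dd B)=2\Tr(RR'-\theta URUR')\dd t,
\end{equation}
where $R$ and $R'$ are symmetric in the second formula. Define
\[
H^\theta:=P^{-1}+\int_0^T\cS_{\theta(t)}[P]\,\dd t+B_T .
\]
The profile $\theta\equiv1$ gives $H(x)$ with Gaussian $x$. For the reference model, $\theta\equiv0$ gives $H_K^{\rm GOE}$. The aim of this section is the following substitute for a local law.

\begin{proposition}\label{prop:apriori}
Let $(P,T)$ be critical, with any sequence of profiles, and let $G:=(H^\theta+vU-z)^{-1}$. The suprema of the following quantities over a compact set of $(v,z)\in\R\times\C^+$ form tight sequences:
\begin{gather*}
\|G\|_2,\qquad |\Tr(G-P)|,\qquad |\Tr U(G-P)|,\qquad \fd^{-1/2}\big(\|GUG^*\|_2+|\Tr GUG^*|\big),\\
T^2\fd^{-1}|\diag(G-P)|^2,\qquad T^4\fd^{-2}|G-P|_4^4 .
\end{gather*}
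\end{proposition}

\subsection{Conservation of criticality}
Let $P_t$ solve $\dd(P_t^{-1})=\dd B+\cS_\theta[P_t]\dd t$ with $P_0=P$. By It\^o's formula and \eqref{eq:ito},
\begin{equation}\label{eq:sde}
\dd P_t=-P_t\,\dd B\,P_t+P_t\tS_\theta[P_t]P_t\,\dd t .
\end{equation}
As long as the solution exists, its inertia is constant and
\begin{equation}\label{eq:restart}
H^\theta=P_t^{-1}+\int_t^T\cS_{\theta(t')}[P_t]\dd t'+(B_T-B_t)-D_t,\qquad D_t:=\int_0^T\cS_{\theta(t')}[P_{t'\wedge t}-P]\dd t' .
\end{equation}
Put $\Upsilon(P):=\|PUP\|_2^2+(\Tr UP^2)^2$ and $p_a:=T|P\be_a|^2$. Note that $T^4\Upsilon(P)\le\fd$ and $\sum_ap_a^2\le\fd/T^2$.

\begin{lemma}\label{lem:flow}
Let $\fd<1$ and $1\le K\le T$. Let $\hat t$ be the minimum of $T-K$ and the first time at which $\fd(P_t,T-t)=1$. With an absolute constant $C$, the following hold.
\begin{enumerate}
\item $\E\sup_{t\le\hat t}\fd(P_t,T-t)\le\fd+CK^{-1/2}$. In particular, $\Prob(\hat t<T-K)\le\fd+CK^{-1/2}$.
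\item $\E\sup_{t\le\hat t}\big(|\Tr(P_t-P)|+|\Tr U(P_t-P)|+\|D_t\|\big)\le CK^{-1/2}$.
\item $\E\big[(T-\hat t)^4\Upsilon(P_{\hat t})\big]\le CT^4\Upsilon(P)$.
\item $\E\big((T-\hat t)|P_{\hat t}\be_a|^2\big)^4\le Cp_a^4$ and $\E|(P_{\hat t}-P)_{ab}|^4\le Cp_a^2p_b^2$.
\end{enumerate}
\end{lemma}

Part (iii) depends on the exact constant in the next inequality.

\begin{lemma}\label{lem:alg}
For real symmetric $P$ and $\theta\in[0,1]$, we have $(\Tr UP^3)^2\le(\Tr P^2+\theta\Tr(UP)^2)\|PUP\|_2^2$.
\end{lemma}

\begin{proof}
Let $R=PUP$, so that $\Tr UP^3=\Tr RP$. The case $\theta=0$ is the Cauchy--Schwarz inequality, so it remains to treat $\theta=1$. Write $P=\big(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf b^\top&\mathsf c\end{smallmatrix}\big)$. Then $\Tr P^2+\Tr(UP)^2=2\|\mathsf a\|_2^2+2\|\mathsf c\|_2^2$. After conjugation by an element of $O(M)\times O(N)$, the block $\mathsf b$ is diagonal with entries $b_j\ge0$. Put $j'=M+j$ and $n_j^2=((\mathsf a^2)_{jj}+(\mathsf c^2)_{jj})/2$. Then
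\[
R_{jj'}=b_j(\mathsf a_{jj}-\mathsf c_{jj}),\qquad R_{j'j'}-R_{jj}=2(b_j^2-n_j^2).
\]
For each $j$ with $b_j>n_j$, modify $P$ by exchanging $\mathsf a_{jj}$ and $\mathsf c_{jj}$ and replacing $b_j$ by $n_j^2/b_j$. Call the result $\widetilde P$. The two identities show that $\Tr R\widetilde P=\Tr RP$. Moreover, $\|\widetilde P\|_2^2\le\|\mathsf a\|_2^2+\|\mathsf c\|_2^2+2\sum n_j^2\le2\|\mathsf a\|_2^2+2\|\mathsf c\|_2^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
We drop the index $t$ and write $s=T-t$, $R=PUP$, $\tau_k=\Tr P^k$, $u_k=\Tr UP^k$ and $w=\Tr(UP)^2$. The \emph{rate} of a process means the time derivative of its quadratic variation. Up to time $\hat t$,
\[
|\tau_2-s^{-1}|\le s^{-2},\quad |\tau_3|\le2s^{-3},\quad \|P\|_4\le s^{-1},\quad |u_2|,\|R\|_2\le s^{-2},\quad |u_3|\le\|R\|_2\|P\|_2\le2s^{-5/2},
\]
and $|w|\le\tau_2$. In particular, the solution exists up to $\hat t$.

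\emph{Proof of (i).} By \eqref{eq:ito} and \eqref{eq:sde}, for $k=2,3,4$ the process $\tau_k$ has rate $O(s^{-2k-2})$ and drift
\[
\frac k2\sum_{j=2}^k(\tau_j\tau_{k+2-j}-\theta u_ju_{k+2-j})+O(s^{-k-2}).
\]
Therefore $s^2\tau_2-s$ has drift $(s\tau_2-1)^2+O(s^{-2})=O(s^{-2})$. Likewise $s^3\tau_3$ has drift $3s^2\tau_3(s\tau_2-1)+O(s^{-3/2})=O(s^{-3/2})$. The drift of $s^4\tau_4$ is at most $Cs^{-2}$, because $-2\theta u_3^2\le0$. Next,
\begin{equation}\label{eq:dR}
\dd R=-P\,\dd B\,R-R\,\dd B\,P+(u_2P^2-\theta wR+\mathcal E)\dd t,
\end{equation}
where $\mathcal E=P\tS_\theta[P]R+R\tS_\theta[P]P+P\tS_\theta[R]P$ satisfies $\|\mathcal E\|_1\le6s^{-2}\|R\|_2$. Taking the trace, we find that $u_2^2$ has drift
\begin{equation}\label{eq:u2}
2(\tau_2-\theta w)u_2^2+O(s^{-2}\Upsilon)\le4\tau_2u_2^2+Cs^{-2}\Upsilon .
\end{equation}
So the drift of $s^4u_2^2$ is at most $Cs^{-2}$. The four rescaled processes have rates $O(s^{-2})$. Integrating over $s\ge K$ and using Doob's inequality proves (i).

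\emph{Proof of (ii).} The drifts of $\tau_1$ and $u_1$ are $\tau_3-\theta\Tr(RUP)$ and $\Tr(R\tS_\theta[P])$. Both are $O(s^{-5/2})$, and both rates are $O(s^{-4})$. Integration by parts gives $\dd D=s\,\dd\tau_1I-\tilde s\,\dd u_1U$ with $\tilde s=\int_t^T\theta\le s$. Now integrate as in (i).

\emph{Proof of (iii).} By \eqref{eq:ito} and \eqref{eq:dR}, the drift of $\Tr R^2$ equals
\[
2(\tau_2-\theta w)\Tr R^2+2u_3^2-2\theta(\Tr URP)^2+2u_2\Tr RP^2-2\theta u_2\Tr UR^2+O(s^{-2}\Upsilon).
\]
The two terms containing $u_2$ are $O(s^{-2}\Upsilon)$. By Lemma~\ref{lem:alg}, the drift is thus at most $4\tau_2\Tr R^2+Cs^{-2}\Upsilon$. Together with \eqref{eq:u2}, this shows that $s^4\Upsilon$ has drift at most $Cs^{-2}\cdot s^4\Upsilon$. Gronwall's lemma gives (iii).

\emph{Proof of (iv).} The drift of $|P\be_a|^2$ is $\be_a^\top P\cS_\theta[P^2]P\be_a+O(s^{-2}|P\be_a|^2)$, and $\|\cS_\theta[P^2]\|\le s^{-1}+2s^{-2}$. So $\phi_a:=s|P\be_a|^2$ has drift at most $Cs^{-2}\phi_a$ and rate at most $Cs^{-2}\phi_a^2$. Gronwall's lemma gives $\E\phi_a(t\wedge\hat t)^4\le Cp_a^4$. Finally, $P_{ab}$ has drift $O(s^{-2}\sqrt{\phi_a\phi_b})$ and rate $O(s^{-2}\phi_a\phi_b)$. The Burkholder and Minkowski inequalities complete the proof.
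\end{proof}

\subsection{A priori bounds}
The flow from a critical pair is controlled only until shortly before time $T$. To reach time $T$, we move the spectral parameter into the gap.

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Fix a large $K$, and put $\delta=K^{-1/4}$ and $\kappa=\delta^{-1/8}$. Run the flow up to time $T-K$, and write $\bar P=P_{T-K}$ and $\bar Q=K\bar P$. For large $n$, the following hold outside an event of probability $O(\delta)$: $\hat t=T-K$, $\fd(\bar P,K)\le\delta$, $\Upsilon(\bar P)\le\fd^{1/2}$, and the supremum in Lemma~\ref{lem:flow}(ii) is at most $1$. Then $\kappa\|\bar Q\|\le\delta^{1/8}$, and we may set
\[
P':=(\bar P^{-1}-\kappa K)^{-1}=\bar P(I-\kappa\bar Q)^{-1},\qquad T':=1/\Tr P'^2 .
\]
Expanding in $\kappa\bar Q$ gives
\[
K^2\Tr P'^2=K-2\kappa+O(\kappa^2\delta),\qquad K^3\Tr P'^3=-1+O(\kappa\delta),\qquad K^4\Tr P'^4=O(\delta).
\]
Also $\Tr UP'^2=\Tr UP'^2|_{\kappa=0}+O(\kappa\|\bar Q\|_2\|\bar PU\bar P\|_2)$, so that $\Upsilon(P')\le C_K\Upsilon(\bar P)$. Hence $T'=K+2\kappa+O(1)$, and $\fd(P',T')\le C\kappa\delta$ for large $n$. Moreover, $\|P'-\bar P\|_1\le C_K$, $|P'\be_a|\le2|\bar P\be_a|$ and $|(P'-\bar P)_{ab}|\le C_K|\bar P\be_a||\bar P\be_b|$.

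Condition on the past. Run the flow from $(P',T')$ for time $K$, driven by the increments of $B$ on $[T-K,T]$. The time then remaining is $T'-K\ge\kappa$. By Lemma~\ref{lem:flow}, outside an event of probability $O(\kappa^{-1/2})$ this flow is not stopped early and its supremum in (ii) is at most $1$. Let $\Omega$ be the event that both runs succeed, and let $G_1:=P'_K$. By \eqref{eq:restart},
\[
H^\theta-G_1^{-1}=\kappa K-D_{T-K}-\int_0^K\cS_{\theta(T-K+t)}[P'_t-\bar P]\,\dd t .
\]
On $\Omega$ we therefore have
\[
\|H^\theta-G_1^{-1}\|+\|G_1\|_2+|\Tr(G_1-P)|+|\Tr U(G_1-P)|\le C_K .
\]
Parts (iii) and (iv) of Lemma~\ref{lem:flow}, applied to both runs, give
\[
\E\mathbf 1_\Omega\Upsilon(G_1)\le C_K\fd,\qquad \E\mathbf 1_\Omega\big(|G_1\be_a|^4|G_1\be_b|^4+|(G_1-P)_{ab}|^4\big)\le C_Kp_a^2p_b^2 .
\]
Lemma~\ref{lem:h}(i) transfers these bounds from $G_1$ to $G$, simultaneously for all $(v,z)$ in a compact set. For the fourth quantity we use
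\[
GUG^*=(I+G_1\Xi)G_1UG_1(I+G_1\Xi)^*,\qquad \|G_1\Xi\|_2\le C_K .
\]
For the last two we sum over $a$ and $b$, using $\sum p_a^2\le\fd/T^2$. Since $\limsup_n\Prob(\Omega^c)\to0$ as $K\to\infty$, tightness follows from Markov's inequality.
\end{proof}

\section{Edge universality for Gaussian models}\label{sec:gauss}

\subsection{Deformed GOE matrices}
In this subsection all $v_j$ in \eqref{eq:F} vanish. Let $T\ge1$, and let $q$ be a finite, possibly empty, list of nonzero reals. Put $P=\diag(q)/T$ and $H_q=P^{-1}+T\Tr P+\sqrt T\mathcal W$, where $\mathcal W$ is a GOE matrix. Write $h_q=h_P(H_q,\cdot)$, $\Psi_T(q):=\E f((h_q(z_j))_j)$ and $\pi_k(q):=\sum q_j^k$.

\begin{proposition}\label{prop:rows}
There is a constant $C$, depending only on $f$ and the $z_j$, such that for all $T\ge1$ and all lists $q,q'$,
\[
|\Psi_T(q)-\Psi_T(q')|\le C\big(|\pi_2(q)-\pi_2(q')|+|\pi_3(q)-\pi_3(q')|+\pi_4(q)+\pi_4(q')\big).
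\]
\end{proposition}

\begin{proof}
\emph{Adding one or two entries.} We claim that there is a polynomial $\phi_q(s)=b_qs^2+c_qs^3$, with $|b_q|+|c_q|\le C$, such that
\begin{equation}\label{eq:add}
\Psi_T(q\cup\mathbf s)=\Psi_T(q)+\sum_j\phi_q(s_j)+O(|\mathbf s|^4)
\end{equation}
for every list $\mathbf s$ of length one or two, uniformly in $q$ and $T$. We may assume that $|\mathbf s|\le1$. Put $S=\diag(\mathbf s)$ and $\bar s=\Tr S$. Denote the new columns of the GOE matrix by $\mathbf w$ and the new corner by $\mathcal W_0$. With $G(z)=(H_q-z)^{-1}$, set
\[
\Xi(z):=T^{-1/2}\mathcal W_0-z/T-\Tr(G(z)-P)-\big(\mathbf w^\top G(z)\mathbf w-\Tr G(z)\big).
\]
The upper left block of $H_{q\cup\mathbf s}$ is $H_q+\bar s$. The Schur complement formula gives
\begin{equation}\label{eq:schur}
h_{q\cup\mathbf s}(z)=h_q(z-\bar s)+\frac{\bar sy}{\pi T}+\Big[\frac1\pi\Im\Tr\Log\big(S^{-1}+\Xi(z-\bar s)\big)+n_-(S)\Big].
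\end{equation}
The branch is correct because $\Im\Xi<0$, so both sides vary continuously as $\mathbf w$ is scaled to zero. The bracket lies in $[-2,2]$. If $\|S\Xi\|\le1/4$, it equals $\pi^{-1}\Im\Log\det(I+S\Xi)$, as one sees by scaling $\Xi$ to zero.

By \eqref{eq:schur} and Lemma~\ref{lem:h}, there is a constant $C_1$ such that $f((h_{q\cup\mathbf s}(z_j))_j)=0$ for all $|\mathbf s|\le1$ whenever $\mathcal Q(H_q)>C_1$. Condition on $H_q$ with $\mathcal Q(H_q)\le C_1$. Let $\Gamma$ be $1$ plus the supremum of $\|\Xi\|$ over a fixed compact neighborhood in $\C^+$ of the points $z_j$. The moments of a centered Gaussian quadratic form are bounded in terms of its Hilbert--Schmidt norm, and $\Xi$ is holomorphic. So all conditional moments of $\Gamma$ are bounded.

For $|\mathbf s|\le c/\Gamma$, formula \eqref{eq:schur} shows that $f((h_{q\cup\mathbf s}(z_j))_j)$ extends to a smooth function of $\mathbf s$, with derivatives of order $k$ bounded by $C\Gamma^k$. It therefore differs from its cubic Taylor polynomial at $0$ by $O(\Gamma^4|\mathbf s|^4)$. For $|\mathbf s|>c/\Gamma$ the same bound is trivial.

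The expected Taylor polynomial is symmetric in $(s_1,s_2)$. Setting $s_2=0$ gives the polynomial for one entry. To prove \eqref{eq:add}, it remains to exclude the monomials $s_1s_2^k$, $0\le k\le2$. Let $\widetilde G$ be the resolvent of $H_{q\cup s_2}$. Apply \eqref{eq:schur} to the addition of $s_1$ to the list $q\cup s_2$, with new column $\widetilde{\mathbf w}$. We obtain
\[
\partial_{s_1}h_{q\cup\mathbf s}(z)\big|_{s_1=0}=-\pi^{-1}\Im\big(\widetilde{\mathbf w}^\top\widetilde G(z)\widetilde{\mathbf w}-\Tr\widetilde G(z)\big).
\]
Hence the $s_1$-derivative of the test function at $s_1=0$ is a quadratic polynomial in $\widetilde{\mathbf w}$ with mean zero. Its coefficients are independent of $\widetilde{\mathbf w}$ and extend smoothly to $s_2=0$. Its $s_2$-derivatives at $0$ thus have mean zero as well, and \eqref{eq:add} follows.

\emph{Interpolation.} Apply \eqref{eq:add} to the pairs of lists $(q,s)$, $(q\cup s,s)$ and $(q,(s,s))$. This gives
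\begin{equation}\label{eq:add2}
\Psi_T(q\cup s)-\Psi_T(q)=\phi_q(s)+O(s^4)=\phi_{q\cup s}(s)+O(s^4).
\end{equation}
Let $q^\la$ be the random list that contains each $q_j$ with probability $1-\la$ and each $q_j'$ with probability $\la$, independently. Then $\frac{\dd}{\dd\la}\E\Psi_T(q^\la)$ is a signed sum of expected increments $\Psi_T(\tilde q\cup s)-\Psi_T(\tilde q)$. Here $s$ runs over the entries of $q$ and $q'$, and $\tilde q$ is $q^\la$ without that entry. Since $q^\la$ equals $\tilde q$ or $\tilde q\cup s$, \eqref{eq:add2} yields
\[
\frac{\dd}{\dd\la}\E\Psi_T(q^\la)=(\pi_2(q')-\pi_2(q))\E b_{q^\la}+(\pi_3(q')-\pi_3(q))\E c_{q^\la}+O(\pi_4(q)+\pi_4(q')).
\]
Integrate over $\la\in[0,1]$.
\end{proof}

\subsection{Insertion of a GOE component}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Tightness of $\mathcal Q(H_K^{\rm GOE})$ follows from Proposition~\ref{prop:apriori}. By Lemma~\ref{lem:h}(ii),(iii) and the GOE edge limit, $h_P(H_K^{\rm GOE},z)$ is then tight for each $z$. Next, $\partial_vh_P(H+vU,z)=\pi^{-1}y\Tr GUG^*$. By Proposition~\ref{prop:apriori}, we may therefore assume that all $v_j$ vanish.

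Fix an even $K$. Let $H^{[\vartheta]}$ be the model whose profile is $1$ on $[0,T-K]$ and $\vartheta\in[0,1]$ afterwards. We first show that
\begin{equation}\label{eq:insert}
\E F(H^{[1]})-\E F(H^{[0]})\longrightarrow0 .
\end{equation}
Let $\chi$ be a smooth cutoff that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi:=\Re\Tr U(G(\ii)-P)$ and $F_\Gamma:=F\chi(\psi/\Gamma)$. Gaussian integration by parts gives $\partial_\vartheta\E F_\Gamma(H^{[\vartheta]})=K\,\E\cL F_\Gamma$. Here $\cL$ is the generator of $t\cS_1[P]+B^1_t$ minus that of $t\cS_0[P]+B^0_t$. By \eqref{eq:ito}, for smooth $\varphi$ and scalar observables $O_j$,
\[
\cL\varphi(O)=\sum_j\partial_j\varphi\,\cL O_j-\sum_{j,k}\partial_j\partial_k\varphi\,\Tr(U\nabla O_jU\nabla O_k).
\]
Our observables have the gradients $\nabla h=\pi^{-1}\Im G$ and $\nabla\psi=-\Re(GUG)$, and
\[
\cL h=\frac1{2\pi}\Im\big[(\Tr U(G-P))^2+\Tr(UG)^2\big],\qquad
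\cL\psi=-\Re\big[\Tr U(G-P)\Tr(UG)^2+\Tr(UG)^3\big].
\]
We also have $\Im\Tr U(G-P)=y\Tr GUG^*$ and $\Im\Tr(UG)^2=2y\Tr(UGG^*U\Re G)$.

Set $\varpi:=\|G(\ii)UG(\ii)^*\|_2+\sum_j|\Tr G(z_j)UG(z_j)^*|$. Working in an eigenbasis of $H$, we see that $\|f_1(H)Uf_2(H)\|_2\le C\varpi$ whenever $|f_k(\mu)|\le C|\mu-\ii|^{-1}$. On the support of $F_\Gamma$ we have $\|G\|_2\le C$ and $|\Tr U(G-P)|\le C_\Gamma$. Hence every term of $\cL F_\Gamma$ is $O(C_\Gamma\min(\varpi,1))$, with one exception:
\[
-F\,\chi'(\psi/\Gamma)\,(\psi/\Gamma)\Re\Tr(UG(\ii))^2 .
\]
This term is bounded by $C\mathbf 1(|\psi|\ge\Gamma)$, with $C$ independent of $\Gamma$. By Proposition~\ref{prop:apriori}, $\varpi\to0$ in probability and $\psi$ is tight, uniformly in $\vartheta$. Letting $n\to\infty$ and then $\Gamma\to\infty$ proves \eqref{eq:insert}.

Now run the flow for $H^{[0]}$ up to time $T-K$. On $\{\hat t=T-K\}$, \eqref{eq:restart} gives
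\[
H^{[0]}=\bar P^{-1}+K\Tr\bar P+\sqrt K\mathcal W-D_{T-K},\qquad \bar P:=P_{T-K},
\]
where $\mathcal W$ is a GOE matrix independent of the flow. Let $q$ be the list of eigenvalues of $K\bar P$. The matrices $\bar P$ and $P$ have the same inertia, and $F$ is Lipschitz. By orthogonal invariance, the conditional expectation of $F(H^{[0]})$ is thus
\[
\Psi_K(q)+O\big(\|D_{T-K}\|+|\Tr(\bar P-P)|\big).
\]
Let $q^K$ consist of $K^3$ copies of $-1/K$, so that $H_{q^K}=H_K^{\rm GOE}$. Proposition~\ref{prop:rows} gives $|\Psi_K(q)-\Psi_K(q^K)|\le C(\fd(\bar P,K)+1/K)$. By \eqref{eq:insert} and Lemma~\ref{lem:flow}(i),(ii),
\[
\limsup_n\big|\E F(H^{[1]})-\Psi_K(q^K)\big|\le CK^{-1/2}.
\]
So $\Psi_K(q^K)$ is a Cauchy sequence in $K$, and $\E F(H^{[1]})$ has the same limit. Together with tightness, this proves all the assertions.
\end{proof}

\section{Removal of the Gaussian assumption}\label{sec:comp}

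This section proves Proposition~\ref{prop:comp}. Put
\[
\eta:=(2T)^{-1/2},\qquad \delta:=\fd^{1/8},\qquad \sP:=P/\eta,\qquad \sG:=\eta^{-1}(H(x)-\ii)^{-1}.
\]
Then $\|\sP\|_2\le C$ and $\|\sP\|_4^4\le16\fd\eta^4$. Let $\partial=\partial_{i\mu}$ denote the derivative in $x_{i\mu}$, so that $\partial\sG=-\sG(\be_i\be_\mu^\top+\be_\mu\be_i^\top)\sG$. With a cutoff $0\le\chi\le1$ as in Section~\ref{sec:gauss}, define
\[
\Phi:=\frac{|\diag(\sG-\sP)|^2}{(\delta\eta)^2}+\frac{|\sG|_4^4}{(\delta\eta)^4},\qquad \tF(x):=F(H(x))\chi(\Phi).
\]
Let $\cG_R$ be the set of $x$ for which $\Phi\le R$ and all $|h_j|\le R$. Fix $R$ such that $\supp\tF\subset\cG_R$. Finally, set
\[
\kappa_{i\mu}:=\E x_{i\mu}^3=O(1),\qquad \fm_{i\mu}:=\kappa_{i\mu}\sP_{ii}\sP_{\mu\mu}.
\]
The first lemma shows that the shift $\fm$ and the cutoff do not affect the Gaussian model. The second contains the derivative estimates.

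\begin{lemma}\label{lem:shift}
If $x^{\rm G}$ is standard Gaussian, then $\E\tF(x^{\rm G}+\fm)\to\E f((h_\infty(z_j))_j)$.
\end{lemma}

\begin{lemma}\label{lem:der}
For large $n$ and $x\in\cG_{R+1}$, there are numbers $0\le\sigma_{i\mu}\le\varrho_{i\mu}$, depending measurably on $x$, such that the following hold uniformly.
\begin{enumerate}
\item $\varrho_{i\mu}\ge1/L$, $|\fm_{i\mu}|\le C\varrho_{i\mu}^2$, $\max\varrho_{i\mu}=o(1)$, $\sum\varrho_{i\mu}^4\le C$ and $\sum\sigma_{i\mu}\varrho_{i\mu}^3\le C(\delta\eta)^{1/2}$.
\item Change the entry $x_{i\mu}$ by at most $c/\varrho_{i\mu}$. At the resulting point, the derivatives $\partial_{i\mu}^k$ of $h_j$, $\Phi$ and $\tF$ are $O(\sigma_{i\mu}\varrho_{i\mu}^{k-1})$ for $1\le k\le4$.
\item $\sum_{i,\mu}\big|\frac16\partial_{i\mu}^3\tF(x)-\sP_{ii}\sP_{\mu\mu}\partial_{i\mu}\tF(x)\big|\le C\delta$.
\end{enumerate}
\end{lemma}

\subsection{Comparison}

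\begin{proof}[Proof of Proposition~\ref{prop:comp}]
By Lemma~\ref{lem:der}, changing one entry of a point of $\cG_R$ by at most $4$ produces a point of $\cG_{R+1}$. Let $x^{\rm R}$ have independent symmetric $\pm1$ entries.

\emph{From Gaussian entries to signs.} Put $x^\la=\fm+\sqrt\la\,x^{\rm R}+\sqrt{1-\la}\,x^{\rm G}$. Gaussian integration by parts gives
\[
\frac{\dd}{\dd\la}\E\tF(x^\la)=\frac12\sum_{i,\mu}\E\big[\la^{-1/2}x^{\rm R}_{i\mu}\partial_{i\mu}\tF-\partial_{i\mu}^2\tF\big].
\]
After averaging over $x_{i\mu}^{\rm R}$, each summand is the error of the trapezoidal rule for the mean of $\partial_{i\mu}^2\tF$ over an interval of length $2\sqrt\la$. It is bounded by the maximum of $C|\partial_{i\mu}^4\tF|$ on that interval, and hence by $C\mathbf 1_{\cG_{R+1}}\sigma_{i\mu}\varrho_{i\mu}^3$ evaluated at $x^\la$. Therefore
\begin{equation}\label{eq:GR}
|\E\tF(x^{\rm R}+\fm)-\E\tF(x^{\rm G}+\fm)|\le C(\delta\eta)^{1/2}.
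\end{equation}

\emph{From signs to general entries.} Now let each entry of $x^\la$ independently equal $x_{i\mu}$ with probability $\la$, and $x^{\rm R}_{i\mu}+\fm_{i\mu}$ otherwise. Let $\varphi_{i\mu}(t)$ be the value of $\tF$ when the $(i,\mu)$ entry of $x^\la$ is replaced by $t$. Then
\[
\frac{\dd}{\dd\la}\E\tF(x^\la)=\sum_{i,\mu}\E\Lambda_{i\mu},\qquad
\Lambda_{i\mu}:=\E'\varphi_{i\mu}(x'_{i\mu})-\tfrac12\varphi_{i\mu}(\fm_{i\mu}+1)-\tfrac12\varphi_{i\mu}(\fm_{i\mu}-1),
\]
where $\E'$ averages over an independent copy $x'_{i\mu}$ of $x_{i\mu}$. The variable $\Lambda_{i\mu}$ is independent of $t_0:=x^\la_{i\mu}$, and $\Prob(|t_0|\le2)\ge3/4$. Its negative part therefore satisfies $\E\Lambda_{i\mu}^-\le\frac43\E[\Lambda_{i\mu}^-\mathbf 1(|t_0|\le2)]$.

Assume that $|t_0|\le2$. If $x^\la\notin\cG_{R+1}$, then $\varphi_{i\mu}(\fm_{i\mu}\pm1)=0$, and $\Lambda_{i\mu}\ge0$ because $f\ge0$. Otherwise we apply Lemma~\ref{lem:der} at $x^\la$ and suppress the indices. For every real $t$, the value $\varphi(t_0+t)$ differs from the cubic Taylor polynomial at $t_0$ by at most
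\[
C\sigma\varrho^3|t|^3\min(|t|,L)+C\mathbf 1(|t|>c/\varrho).
\]
The first three moments about $t_0$ of the two laws differ by $-\fm$, $O(|\fm|)$ and $\kappa+O(|\fm|)$. Hence
\[
|\Lambda|\le|\kappa|\,\big|\tfrac16\partial^3\tF-\sP_{ii}\sP_{\mu\mu}\partial\tF\big|+Cm_4\sigma\varrho^3+C\,\Prob'\big(|x'|>c/(2\varrho)\big).
\]
By \eqref{eq:tail} and $\max\varrho=o(1)$, the last term is $o(\varrho^4)$ uniformly. Summing over $i$ and $\mu$ and integrating in $\la$, we obtain
\[
\E\tF(x)\ge\E\tF(x^{\rm R}+\fm)-C\delta-Cm_4(\delta\eta)^{1/2}-o(1).
\]
Since $m_4\eta^{1/2}=O(1)$, $\delta\to0$ and $F\ge\tF$, the claim follows from \eqref{eq:GR} and Lemma~\ref{lem:shift}.
\end{proof}

\subsection{Proofs of the two lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Put $V=\sqrt T\cX(\fm)$. Then $\|V\|_2\le C\sqrt T$ and $\|PV\|\to0$. The matrix $P':=(P^{-1}+V)^{-1}$ thus has the inertia of $P$, and $Q':=TP'$ satisfies $\|Q'\|_4\le2\|Q\|_4$. Since $Q'-Q=-T^{-1}QVQ'$,
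\[
\|Q'-Q\|_1\le CT^{-1/2}\|Q\|_4^2\le C\fd .
\]
Therefore $\fd(P',T)\le C\fd$. The matrix $H(x^{\rm G}+\fm)$ is the Gaussian model of $(P',T)$ minus $\cS_1[Q'-Q]$, which is a combination of $I$ and $U$ of norm $O(\fd)$. As $F$ is Lipschitz and $\Tr(P'-P)\to0$, Proposition~\ref{prop:gauss} gives the stated limit for $F$ in place of $\tF$. Finally, $\|P'-P\|_2/\eta\le C\fd\eta$. Proposition~\ref{prop:apriori} for $(P',T)$ then shows that $\delta^4\Phi/\fd$ is tight. Hence $\Phi\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:der}]
Define
\[
\psi_a:=|\sG_{aa}-\sP_{aa}|,\qquad d_a:=|\sP_{aa}|+\psi_a,\qquad \nu_a:=\eta|\sG\be_a|,\qquad \gamma_a:=\nu_a+\delta^{-1/2}|\sG\be_a|_4 .
\]
Since $\Im\sG=\eta\sG\sG^*$, we have $\nu_a^2=\eta\Im\sG_{aa}\le\eta\psi_a$. On $\cG_{R+1}$, Lemma~\ref{lem:h}(ii) and the bound on $\Phi$ give
\begin{equation}\label{eq:good}
|\nu|+|d|\le C,\qquad |\psi|+|\sG|_4\le C\delta\eta,\qquad |\nu|_4^2\le|\gamma|_4^2\le C\delta\eta^2 .
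\end{equation}
Let $\sG^j:=\eta^{-1}(H+v_jU-z_j)^{-1}$. By Lemma~\ref{lem:h}(i),
\begin{equation}\label{eq:Gj}
|\sG^j_{ab}-\sG_{ab}|+|\Im\sG^j_{ab}|\le C\nu_a\nu_b/\eta .
\end{equation}
In particular, $|\sG^j_{aa}-\sP_{aa}|\le C\psi_a$.

Increase $x_{i\mu}$ by $t$. Put $\Delta(t):=(1+t\sG_{i\mu})^2-t^2\sG_{ii}\sG_{\mu\mu}$, and define $\Delta_j$ in the same way from $\sG^j$. With $\mathbf g_a:=\sG\be_a$, the rank-two perturbation formulas are
\begin{equation}\label{eq:rank2}
\begin{aligned}
h_j(t)-h_j(0)&=\pi^{-1}\Im\Log\Delta_j(t),\\
\sG(t)-\sG&=-\frac{t(1+t\sG_{i\mu})(\mathbf g_i\mathbf g_\mu^\top+\mathbf g_\mu\mathbf g_i^\top)-t^2(\sG_{\mu\mu}\mathbf g_i\mathbf g_i^\top+\sG_{ii}\mathbf g_\mu\mathbf g_\mu^\top)}{\Delta(t)} .
\end{aligned}
\end{equation}
They hold on any interval around $0$ on which $|\Delta-1|$ and $|\Delta_j-1|$ are at most $1/2$.

\emph{Proof of (i) and (ii).} Take
\[
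\sigma_{i\mu}:=\frac{\gamma_i\gamma_\mu}\eta+\Big(\frac{\gamma_i^2d_\mu+\gamma_\mu^2d_i}\eta\Big)^{1/2},\qquad
\varrho_{i\mu}:=\sigma_{i\mu}+|\sG_{i\mu}|+(d_id_\mu)^{1/2}+\frac1L .
\]
By \eqref{eq:good}, $\sum\sigma_{i\mu}^4\le C\delta^2\eta^2$ and $\sum\varrho_{i\mu}^4\le C$. Together with H\"older's inequality and $\|\sP\|\to0$, this gives (i).

Consider the norm $\|B\|_*:=(|\diag B|+|B|_4)/(\delta\eta)$. It satisfies $\|\mathbf g_a\mathbf g_b^\top\|_*\le2\gamma_a\gamma_b/\eta$. For complex $|t|\le2c/\varrho$, the second formula in \eqref{eq:rank2} is holomorphic and gives $\|\sG(t)-\sG\|_*\le C\sigma/\varrho$. The first has the holomorphic extension $(2\pi\ii)^{-1}(\Log\Delta_j(t)-\Log\overline{\Delta_j(\bar t)})$. This is also $O(\sigma/\varrho)$, by \eqref{eq:Gj}. By Cauchy's estimates, the $k$th derivatives of $h_j$ and of $\sG$ (in $\|\cdot\|_*$) are $O(\sigma\varrho^{k-1})$ for $|t|\le c/\varrho$. The polynomial $\Phi$ has bounded derivatives with respect to $\|\cdot\|_*$ on bounded sets. The chain rule now gives (ii).

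\emph{Proof of (iii).} Freeze the weights $\gamma_a$ at the point $x$. Regard $\tF$ as a function of the \emph{coordinates} $h_j$ and of the real and imaginary parts of $\eta\sG_{ab}/(\gamma_a\gamma_b)$. The array $(\gamma_a\gamma_b/\eta)_{ab}$ has $\|\cdot\|_*\le C$ by \eqref{eq:good}. So, by H\"older's inequality, the absolute values of all partial derivatives of $\tF$ of orders $1,2,3$ in these coordinates have a bounded sum.

Fix up to three coordinates. Let $u$ be the sum of $\nu$ and of the vectors $(\eta|\sG_{a'a}|/\gamma_a)_{a'}$, where $a$ runs over the at most six matrix indices of these coordinates. By the choice of $\gamma_a$,
\[
|u|\le C,\qquad |u|_4^2\le C\delta\eta^2,\qquad\text{and hence}\qquad \sum_au_a^3\le C\delta\eta^2 .
\]
Put
\[
\alpha_1:=u_iu_\mu/\eta,\qquad o:=|\sG_{i\mu}|+\alpha_1,\qquad \alpha_2:=o\,\alpha_1+(u_i^2d_\mu+u_\mu^2d_i)/\eta .
\]
Let $O$ be one of the chosen coordinates, and let $O^{[k]}$ be its $k$th Taylor coefficient in $t$. Then
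\begin{equation}\label{eq:coef}
|O^{[1]}|\le C\alpha_1,\qquad |O^{[2]}|\le C\alpha_2,\qquad
|O^{[3]}-\sP_{ii}\sP_{\mu\mu}O^{[1]}|\le C\big(o\,\alpha_2+(\psi_id_\mu+\psi_\mu d_i)\alpha_1\big).
\end{equation}
Indeed, write the numerator in \eqref{eq:rank2} as $t(1+t\sG_{i\mu})V_1-t^2V_2$. The first three Taylor coefficients of $\sG(t)$ are
\[
-V_1,\qquad \sG_{i\mu}V_1+V_2,\qquad -(\sG_{ii}\sG_{\mu\mu}+\sG_{i\mu}^2)V_1-2\sG_{i\mu}V_2 .
\]
Those of $\Log\Delta$ are $2\sG_{i\mu}$, $-\sG_{i\mu}^2-\sG_{ii}\sG_{\mu\mu}$ and $\frac23\sG_{i\mu}^3+2\sG_{i\mu}\sG_{ii}\sG_{\mu\mu}$. The same holds for $\Delta_j$ with $\sG^j$, and \eqref{eq:coef} follows from \eqref{eq:Gj}.

By the chain rule, $\frac16\partial^3\tF-\sP_{ii}\sP_{\mu\mu}\partial\tF$ is a linear combination of terms of the forms $O^{[3]}-\sP_{ii}\sP_{\mu\mu}O^{[1]}$, $O_1^{[1]}O_2^{[2]}$ and $O_1^{[1]}O_2^{[1]}O_3^{[1]}$. The coefficients are absolutely summable and do not depend on $(i,\mu)$. By \eqref{eq:coef}, each term is at most
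\begin{equation}\label{eq:last}
\frac C\eta\Big[o^2u_iu_\mu+o\,(u_i^2d_\mu+u_\mu^2d_i)+(\psi_id_\mu+\psi_\mu d_i)u_iu_\mu\Big].
\end{equation}
We have $\sum_{i,\mu}o^4\le C\delta^4\eta^4$, $\sum_\mu o^2\le Cu_i^2/\eta^2$ and $\sum_io^2\le Cu_\mu^2/\eta^2$. By the Cauchy--Schwarz inequality, the three parts of \eqref{eq:last} have sums over $(i,\mu)$ bounded by $C\delta^2\eta$, $C\eta^{-2}\sum u_a^3$ and $C|\psi|/\eta$. Each of these is $O(\delta)$, which proves (iii).
\end{proof}

\end{document}
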